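\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\lam}{\lambda}
\newcommand{\al}{\alpha}

\title{Short proofs of the persistence theorems for the\\
contact process with avoidance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The contact process with avoidance is an SIS epidemic with infection rate
$\lam$ in which a healthy vertex blocks the edge from each infected neighbor
at rate $\al$. Chatterjee, Sivakoff and Wascher proved that its critical
values on $\Z$ are of order $1+\al$, that its survival time on the $n$-cycle
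passes from polylogarithmic to exponential, and that it survives for time
$n^{\Delta+o(1)}$ on the $n$-star. We give short, self-contained proofs of all
three theorems. They rest on one drift inequality, one block event with a
contour count, and one recursion for a generating function. Two of the
conclusions become sharper: the subcritical survival time on the cycle is
$O(\log n)$, and the survival time on the star has exact order $n^{\Delta}$.
\end{abstract}

\section{Introduction}

In the classical contact process, infected vertices of a graph recover at rate
$1$ and infect each neighbor at rate $\lam$. Chatterjee, Sivakoff and Wascher
\cite{CSW} introduced a variant in which the population reacts to the
epidemic. A healthy vertex shuts the edge from an infected neighbor at rate
$\al$, and the edge reopens when that neighbor recovers. This is the
\emph{contact process with avoidance} (CPA).

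An additional infection can cause an additional edge to be shut, so the usual
monotone coupling fails. Much of the work in \cite{CSW} goes into auxiliary
processes and case distinctions that compensate for this. Here we prove the
three main theorems of that paper by arguments that apply directly to the CPA.
We use only elementary facts about Poisson processes and Markov chains, and
quote no theorem about the contact process or percolation.

\subsection{Main results}

Let $G$ be a directed graph. The state of the CPA at time $t$ is
$\cX_t=(x_t,e_t)$, where $x_t(i)=1$ if vertex $i$ is infected and $0$ if it is
healthy, and $e_t(i,j)=1$ if the edge $(i,j)$ is active and $0$ if it is
inactive. We also write $x_t$ for the set of infected vertices. Edges out of
healthy vertices are always active. The transitions are as follows.
\begin{enumerate}
\item An infected vertex recovers at rate $1$, and its outgoing edges then
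become active.
\item If $i$ is infected, $j$ is healthy and $(i,j)$ is active, then $i$
infects $j$ at rate $\lam$, and $(i,j)$ becomes inactive at rate $\al$.
\end{enumerate}
In all of our graphs, neighbors are joined by an edge in each direction. Let
$\tau=\inf\{t:x_t=\emptyset\}$.

On $\Z$, let $\mathscr X$ be the set of states with finitely many infected
vertices, at least one of which has an active outgoing edge. The critical
values of \cite{CSW} are
\begin{align*}
\lam_\al^-&=\inf\{\lam:\Prob^{\cX_0}(\tau=\infty)>0
   \text{ for some }\cX_0\in\mathscr X\},\\
\lam_\al^+&=\sup\{\lam:\Prob^{\cX_0}(x_t(0)=1\text{ i.o.})=0
   \text{ for all }\cX_0\in\mathscr X\},
\end{align*}
where ``i.o.'' means for an unbounded set of times. The definitions give
$\lam_\al^-\le\lam_\al^+$.

\begin{theorem}\label{thm:lattice}
There is an absolute constant $a$ such that, on $\Z$ and for every $\al>0$,
\[
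1+\al\le\lam_\al^-\le\lam_\al^+\le a(1+\al).
\]
\end{theorem}

The same two bounds on $\lam$ give fast and slow extinction on the cycle.

\begin{theorem}\label{thm:cycle}
Fix $\al>0$. Start the CPA on $\Z_n=\Z/n\Z$ with all vertices infected and all
edges active. If $\lam<1+\al$, there is $C=C(\lam,\al)$ such that
$\Prob(\tau>C\log n)\to0$ as $n\to\infty$. If $\lam\ge a(1+\al)$, then
$\Prob(\tau\le e^{n/4})\to0$.
\end{theorem}

On the star, the survival time is polynomial for all positive parameters.

\begin{theorem}\label{thm:star}
Fix $\lam,\al>0$ and put
\[
\Delta=2\Big[(1+\lam+\al)-\sqrt{(1+\lam+\al)^2-4\al}\Big]^{-1}.
\]
Start the CPA on the star with $n$ vertices with all vertices infected and all
edges active. There is $C=C(\lam,\al)$ such that for all $n\ge2$ and $K\ge1$,
\[
\Prob\big(K^{-1}n^\Delta\le\tau\le Kn^\Delta\big)\ge1-CK^{-1/2}.
\]
\end{theorem}

These statements contain Theorems 1.1--1.3 of \cite{CSW}, with $a_1=a_2=a$ in
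the notation used there. That paper has $(\log n)^2$ in place of $\log n$ in
Theorem~\ref{thm:cycle}, and $(n/(\log n)^4)^\Delta$ in place of $n^\Delta$ in
the lower bound of Theorem~\ref{thm:star}.

\subsection{Graphical construction}

We build the CPA from independent Poisson processes of marks. Each vertex
carries \emph{dots} at rate $1$. Each directed edge carries \emph{arrows} at
rate $\lam$ and \emph{crosses} at rate $\al$. After a dot at $i$, the vertex
$i$ is healthy and its outgoing edges are active. A mark on $(i,j)$ has an
effect only if $i$ is infected, $j$ is healthy and $(i,j)$ is active. In that
case an arrow infects $j$, and a cross deactivates the edge. We discard the
null events that two marks are simultaneous or that a mark falls on a boundary
between the time intervals used below.

\subsection{Background and related results}

See \cite{Lig} for the classical contact process. The only earlier proofs of
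the three theorems that we know of are those in \cite{CSW}. Heeszel and
Wascher \cite{HW} recently studied the CPA on $\Z^d$. They give a new block
construction for large $d$, and for the linear upper bound valid in all
dimensions they appeal to \cite{CSW}.

The threshold $1+\al$ comes from the race between infection, recovery and
avoidance at the rightmost infected vertex, as observed in \cite{CSW}. A cycle
has no rightmost vertex, so that paper first opens gaps in regions of
logarithmic length, shows that enough gaps persist, and then clears the arcs
between them. We instead follow the rightmost descendant of each initially
infected vertex, which treats $\Z$ and $\Z_n$ at once. Passing a type from
parent to offspring is familiar from the multitype contact process \cite{Neu}.
Here it takes the place of additivity in the usual union bound for the
subcritical contact process on a finite set (see \cite{DL}). Mountford,
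Santos, Terra and Vares \cite{MSTV} use a different genealogical argument, a
comparison with a branching process, to prove extinction for the contact
process with temporary immunity on $\Z$.

For survival we keep the four-vertex blocks of \cite{CSW}, and the idea, used
also in \cite{HW}, of waiting for a recovery to reopen an edge. A single good
event replaces the four lemmas and the list of local configurations in
\cite{CSW}. We finish with the standard contour method for oriented
percolation \cite{Dur}, written out so that one estimate covers both $\Z$ and
$\Z_n$.

On the star we take from \cite{CSW} the division of time into phases, the four
states of a leaf, and the mechanism of extinction during one long phase. The
difficult half is the lower bound, which \cite{CSW} proves with three
auxiliary processes, couplings between them, and a supermartingale. Lam,
Nguyen and Yang \cite{LNY} found the exact order of the expected survival time
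of the related SIRS process on stars. They identify runs of short infectious
periods of the center as the main obstacle, and treat them by proving a rough
bound and then refining it. The same obstacle is present for the CPA, where it
is absorbed by the first term of the recursion \eqref{eq:recursion} below.

\section{Lower bound for $\lam_\al^-$ on $\Z$}

\begin{lemma}\label{lem:decay}
Let $\lam<1+\al$. There are $c,C_0>0$, depending only on $\lam$ and $\al$,
such that on $\Z$ or on $\Z_n$ with $n\ge3$, and from any initial state with
$|x_0|<\infty$,
\[
\Prob(\tau>t)\le C_0|x_0|e^{-ct}\qquad\text{for all }t\ge0.
\]
\end{lemma}

\begin{proof}
Choose $z>1$ with $\lam z<1+\al$, and then $b\in(1/z,1)$ such that
\[
c:=\min\Big\{1-\frac1{bz},\ \ 1-\frac1z+\al(1-b)-\lam(z-1)\Big\}>0.
\]
This is possible because the second entry tends to
$(1-1/z)(1+\al-\lam z)>0$ as $b\downarrow1/z$.

Give each $v\in x_0$ the label $(v,0)$. When a vertex $i$ with label $(v,d)$
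infects $i\pm1$, give that vertex the label $(v,d\pm1)$. A vertex loses its
label when it recovers. The labels do not affect the dynamics, and the label
$(v,d)$ can be carried only by the vertex $v+d$ (taken modulo $n$ on $\Z_n$).

Fix $v\in x_0$. Let $R$ be the largest $d$ for which the label $(v,d)$ is
present, let $u=v+R$, and set
\[
W=\begin{cases}
z^R&\text{if $(u,u+1)$ is active},\\
bz^R&\text{if $(u,u+1)$ is inactive}.
\end{cases}
\]
Set $W=0$ if no label $(v,d)$ is present. Only three transitions change $W$.
If $u$ recovers, the new value is at most $z^{R-1}$. If $u$ infects $u+1$, it
is $z^{R+1}$. If $(u,u+1)$ is deactivated, it is $bz^R$.

Let $\mathcal L$ be the generator of the labeled process. If $(u,u+1)$ is
active and $u+1$ is healthy, then
\[
\mathcal LW\le\big[(1/z-1)+\lam(z-1)+\al(b-1)\big]W\le-cW.
\]
Otherwise only the recovery can occur, and
$\mathcal LW\le z^{R-1}-W\le(\frac1{bz}-1)W\le-cW$. The labeled process is a
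nonexplosive chain on a countable state space. Hence $e^{ct}W_t$ is a
nonnegative local supermartingale, and $\E W_t\le e^{-ct}W_0\le e^{-ct}$.

If a label $(v,d)$ with $d\ge0$ is present at time $t$, then $W_t\ge b$. This
has probability at most $e^{-ct}/b$, and by reflection the same bound holds
for $d\le0$. Summing over $v\in x_0$ proves the lemma with $C_0=2/b$.
\end{proof}

Letting $t\to\infty$ gives $\lam_\al^-\ge1+\al$.

\section{Upper bound for $\lam_\al^+$ on $\Z$}

The three lemmas of this section apply to both $\Z$ and $\Z_n$. Call a pair of
neighbors \emph{full} if both vertices are infected and both edges between
them are active.

Consider the \emph{block} formed by the vertices $0,1,2,3$ and the six edges
\[
(0,1),\ (1,2),\ (2,3),\ (3,2),\ (2,1),\ (1,0)
\]
during a time interval $(0,T]$. A \emph{sweep} is a sequence of six arrows, at
increasing times, on these edges in the order listed. Thus a sweep contains,
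in the right order, an arrow for each step of any self-avoiding directed path
in the block. The \emph{checkpoints} are the times of the dots and crosses in
the block, together with $T$. The block is \emph{good} if
\begin{itemize}
\item[(G1)] between each dot and the next checkpoint there is a sweep, and
\item[(G2)] there are dots at $1,2,3$ at increasing times, and also dots at
$2,1,0$ at increasing times.
\end{itemize}
Otherwise it is \emph{bad}. This depends only on the marks in the block.

\begin{lemma}\label{lem:block}
Suppose that the block is good and that at least one of the pairs $\{0,1\}$,
$\{2,3\}$ is full at time $0$. Then both are full at time $T$, whatever the
rest of the initial state and the marks outside the block.
\end{lemma}

\begin{proof}
We use only the path property of sweeps, which is preserved by reflection, so
we may assume that $\{0,1\}$ is full. For $j=1,2,3$, let $F_j$ consist of the
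edge $(1,0)$ and the edges $(i-1,i)$ for $1\le i\le j$. Let $P_j$ be the
property that $0,\dots,j$ are infected and all edges of $F_j$ are active.
Except at checkpoints, no vertex of the block recovers and no edge of the
block changes state. In particular, $P_1$ holds just before the first
checkpoint.

Let $s<t$ be consecutive checkpoints, and suppose that $P_j$ holds at $s-$. We
claim that it holds at $t-$. A cross at time $s$ cannot deactivate an edge of
$F_j$, because these edges point to infected vertices. After a dot at time
$s$, the edges of $F_j$ are still active and at least one of $0,1$ is still
infected. From either of these vertices, $F_j$ contains a directed path to
each of $0,\dots,j$. So the sweep given by (G1) restores $P_j$ before time
$t$, and the claim follows. If moreover the dot is at $j$ and $j\le2$, then it
leaves $(j,j+1)$ active, and the same sweep gives $P_{j+1}$ at $t-$.

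Now take dots at $1,2,3$ at times $s_1<s_2<s_3$. Then $P_2$ holds just before
every checkpoint after $s_1$, and $P_3$ holds just before every checkpoint
after $s_2$, including $T$. It remains to check the edge $(3,2)$. It is active
at time $s_3$, and it stays active because vertex $2$ is infected just before
every later checkpoint.
\end{proof}

\begin{lemma}\label{lem:bad}
The block is bad with probability at most
\[
(2+2T+T^2)e^{-T}+\frac{24\,\big(1+(4+6\al)T\big)}{\lam}.
\]
\end{lemma}

\begin{proof}
The waiting time for three prescribed dots in order is a sum of three
independent $\mathrm{Exp}(1)$ variables. It exceeds $T$ with probability
$(1+T+T^2/2)e^{-T}$, so the first term bounds the probability that (G2) fails.

The time $\sigma$ needed to complete a sweep, starting from a given time $s$,
has mean $6/\lam$ and is independent of the dots and crosses. These arrive at
total rate $4+6\al$. A dot at time $s$ therefore violates (G1) with
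probability at most $(4+6\al)\E\sigma+\Prob(\sigma\ge T-s)$. Dots arrive at
rate $4$, so integrating against $4\,ds$ over $(0,T]$ bounds the expected
number of violations by the second term.
\end{proof}

From now on take $T=20$ and $a=10^8$, and suppose that $\lam\ge a(1+\al)$. The
bound in Lemma~\ref{lem:bad} is then less than $3\cdot10^{-5}<12^{-4}$.

A \emph{site} is a point $(k,\ell)\in\Z^2$ with $\ell\ge0$ and $k+\ell$ even.
Its \emph{children} are $(k\pm1,\ell+1)$. Its block is the translate of the
block above to the vertices $2k,\dots,2k+3$ and the times
$(\ell T,(\ell+1)T]$. Call the site \emph{occupied} if $\{2k,2k+1\}$ or
$\{2k+2,2k+3\}$ is full at time $\ell T$, and \emph{vacant} otherwise. By
Lemma~\ref{lem:block},
\begin{equation}\label{eq:rule}
\text{an occupied site with a vacant child has a bad block.}
\end{equation}

\begin{lemma}\label{lem:contour}
Let $H\ge1$, and let $w_0,\dots,w_H$ be nonnegative integers with $w_0$ even
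and $|w_{\ell+1}-w_\ell|=1$. On $\Z_n$, assume that $4\max_\ell w_\ell+4\le n$.
Let $D$ be the set of sites $(k,\ell)$ with $\ell\le H$ and $|k|\le w_\ell$.
The probability that the bottom row of $D$ is entirely occupied and the top
row is entirely vacant is at most $\frac16\sum_{\ell=0}^H3^{-w_\ell}$.
\end{lemma}

\begin{proof}
Suppose that the event occurs. Whenever a site $(k,\ell)\in D$ and its child
$(k',\ell+1)\in D$ differ in status, separate them by the segment joining
$(k',\ell)$ and $(k,\ell+1)$. Direct it eastward (toward larger first
coordinate) if the parent is occupied, and westward otherwise. The occupied
site is then always on the right-hand side of the segment.

An endpoint $(k,\ell)$ of a segment has $k+\ell$ odd. It lies on the \emph{west
wall} $k=-w_\ell-1$, on the \emph{east wall} $k=w_\ell+1$, or in the interior
$|k|<w_\ell$. As many segments enter an interior point as leave it, because
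changes from occupied to vacant and from vacant to occupied alternate around
the four adjacent sites. This remains true for $\ell=0$ and $\ell=H$, where
one of the four is missing but $(k-1,\ell)$ and $(k+1,\ell)$ have the same
status.

The segments that meet the west wall are those separating consecutive terms of
the sequence $(-w_\ell,\ell)$, $0\le\ell\le H$, and they meet it at their
western ends. This sequence starts occupied and ends vacant, so one more
segment leaves the west wall than enters it. Since interior points are
balanced, there is a self-avoiding directed path of segments from the west
wall to the east wall.

If this path starts at height $\ell$, it has $r\ge w_\ell+2$ steps, and at
least $r/2$ of them go east. By \eqref{eq:rule}, the parent associated with an
eastward step has a bad block. A parent is associated with at most two steps,
so the path determines at least $r/4$ distinct bad blocks. The blocks of $D$
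are disjoint and hence independent. There are at most $4^r$ possible paths of
length $r$ from a given point, so the probability in question is at most
\[
\sum_{\ell=0}^H\ \sum_{r\ge w_\ell+2}4^r\,(12^{-4})^{r/4}
=\frac16\sum_{\ell=0}^H3^{-w_\ell}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Only the upper bound remains. Let $\lam\ge a(1+\al)$, and start with
$x_0=\{0,1,2,3\}$ and all edges active. Apply Lemma~\ref{lem:contour} with $H$
even and $w_\ell=\min(\ell,H-\ell)$. Since $\sum_\ell3^{-w_\ell}\le3$, the
site $(0,H)$ is occupied with probability at least $1/2$. The law of the
process is invariant under $i\mapsto3-i$, so $\{0,1\}$ is full at time $HT$
with probability at least $1/4$. This holds for every even $H$, and therefore
$\Prob(x_t(0)=1\text{ i.o.})\ge1/4$.
\end{proof}

\begin{remark}
The size of $a$ is the price of the crude contour count. The explicit
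threshold $142557+47519\al$ in \cite{CSW} is obtained by making blocks good
with probability $0.9$ and quoting results on supercritical oriented
percolation. With $T=8$, Lemma~\ref{lem:bad} reaches that probability as soon
as $\lam\ge11000+16000\al$.
\end{remark}

\section{Extension to $\Z_n$}

Both halves of Theorem~\ref{thm:cycle} follow from the lemmas already proved.

\subsection{Subcritical proof: $\lam<1+\al$}

By Lemma~\ref{lem:decay},
$\Prob\big(\tau>(2/c)\log n\big)\le C_0/n\to0$. \qed

\subsection{Supercritical proof: $\lam\ge a(1+\al)$}

For $n\ge8$, apply Lemma~\ref{lem:contour} with $H=\lceil e^{n/4}\rceil$ and
$w_\ell=2\lfloor n/8\rfloor-2+(\ell\bmod2)$. The bottom row is occupied, and
the top row is vacant if $\tau\le HT$. Since $w_\ell\ge n/4-4$ and $e<3$,
\[
\Prob(\tau\le e^{n/4})\le(H+1)\,3^{4-n/4}\to0.
\]
This completes the proof of Theorem~\ref{thm:cycle}. \qed

\section{Results for the star graph}

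Let $m=n-1$ be the number of leaves. Following \cite{CSW}, we call a maximal
time interval during which the center is infected a \emph{one-phase}. An
infected leaf is in state $1A$ or $1D$ according as its edge to the center is
active or inactive. A healthy leaf is in state $0A$ or $0D$ according as its
edge from the center is active or inactive. In each case the other edge is
active. (For an infected leaf, that edge carried the infection and cannot have
been deactivated since.) Let $M$ be the total number of one-phases. We show
that $M$ has order $m^\Delta$ and then pass from $M$ to $\tau$.

No leaf is in state $0D$ when a one-phase begins. The length of the phase is
$\mathrm{Exp}(1)$, independently of the past. Given the past and this length,
the leaves evolve during the phase as independent copies of the chain $Y$ with
rates
\[
1A\xrightarrow{\ 1\ }0A,\qquad 1D\xrightarrow{\ 1\ }0A,\qquad
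0A\xrightarrow{\ \lam\ }1A,\qquad 0A\xrightarrow{\ \al\ }0D.
\]
The number $\gamma=1/\Delta$ is the smaller root of
$q(y)=y^2-(1+\lam+\al)y+\al$. It lies in $(0,1)$, because $q(0)>0>q(1)$. Put
\[
h(1A)=h(1D)=1,\qquad h(0A)=1-\gamma,\qquad h(0D)=0.
\]
The generator of $Y$ maps $h$ to $-\gamma h$. At $0A$ this is the identity
$\lam\gamma-\al(1-\gamma)=-\gamma(1-\gamma)$, which says $q(\gamma)=0$, and at
the other states it is immediate. Thus $\E_yh(Y_t)=e^{-\gamma t}h(y)$, and so
\begin{equation}\label{eq:leaf}
(1-\gamma)e^{-\gamma t}\le\Prob_y(Y_t\ne0D)\le\frac{e^{-\gamma t}}{1-\gamma}
\qquad\text{for }y\ne0D,\ t\ge0.
\end{equation}

\begin{lemma}\label{lem:Mupper}
$\E M\le2\big(2m/(1-\gamma)\big)^\Delta$.
\end{lemma}

\begin{proof}
Define $t_*$ by $e^{\gamma t_*}=2m/(1-\gamma)$. Whatever the past, a one-phase
lasts longer than $t_*$ with probability $e^{-t_*}$. Given that it does,
\eqref{eq:leaf} and a union bound show that all leaves are in state $0D$ at
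its end with probability at least $1/2$. In that case it is the last
one-phase. Hence $\E M\le2e^{t_*}$.
\end{proof}

A long one-phase replenishes the leaves in state $1A$ unless it is extremely
long. A short one need not do so, but it is unlikely and it preserves a fixed
fraction of them. The next proof combines these two facts.

\begin{lemma}\label{lem:Mlower}
There is $C_1=C_1(\lam,\al)$ such that $\Prob(M=i)\le C_1m^{-\Delta}$ for all
$i\ge1$.
\end{lemma}

\begin{proof}
Set
\[
\theta=\frac{\lam}{1+\lam+\al},\qquad
\delta=\frac12\Big(\frac\theta e\Big)^{\Delta},\qquad
\kappa=(1-\gamma)\min_{y\ne0D}\Prob_y(Y_\delta=1A).
\]
All three numbers lie in $(0,1)$. By \eqref{eq:leaf} and the Markov property
at time $t-\delta$,
\begin{equation}\label{eq:refill}
\Prob_y(Y_t=1A)\ge\kappa e^{-\gamma t}\qquad\text{for }y\ne0D,\ t\ge\delta.
\end{equation}

Let $Z_i$ be the number of leaves in state $1A$ at the start of the $i$th
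one-phase, with $Z_i=0$ if $i>M$. For $0<s\le1$ define, with $0^0=1$,
\[
g_i(s)=\E\big[(1-s)^{Z_i};\ M\ge i-1\big].
\]
Since $\Prob(M=i)\le g_{i+1}(1)$, it suffices to prove that for all $i$ and
$s$,
\begin{equation}\label{eq:claim}
g_i(s)\le C_1(ms)^{-\Delta},\qquad\text{where }
C_1=2\,\Gamma(\Delta+1)(\theta\kappa)^{-\Delta}.
\end{equation}

Suppose that $M\ge i$. At the end of the $i$th one-phase, call a leaf a
\emph{carrier} if it is in state $1A$ and its next arrow to the center comes
before both its next dot and the next cross on that edge. Given the past, the
leaves in state $1A$ are carriers independently with probability $\theta$. If
there are carriers, the first of their arrows reinfects the center, and at
that moment all of them are still in state $1A$. So $Z_{i+1}$ is always at
least the number of carriers.

Now condition on the history up to the start of the $i$th one-phase and on its
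length $t$. Let $p_j$ be the conditional probability that leaf $j$ ends the
phase in state $1A$. The leaves are carriers independently with probabilities
$\theta p_j$, so the conditional expectation of $(1-s)^{Z_{i+1}}$ is at most
\[
\prod_{j=1}^m(1-\theta p_js)\le
\begin{cases}
(1-\theta s/e)^{Z_i}&\text{if }t\le\delta,\\
\exp(-\theta\kappa ms\,e^{-\gamma t})&\text{if }t>\delta.
\end{cases}
\]
The first case holds because $p_j\ge e^{-t}\ge1/e$ for each of the $Z_i$
leaves that start in state $1A$. The second follows from \eqref{eq:refill}.
Taking expectations and substituting $u=e^{-\gamma t}$, we obtain
\begin{equation}\label{eq:recursion}
\begin{aligned}
g_{i+1}(s)&\le\delta\,g_i(\theta s/e)
   +\int_0^1\Delta u^{\Delta-1}e^{-\theta\kappa msu}\,du\\
&\le\delta\,g_i(\theta s/e)+\tfrac12C_1(ms)^{-\Delta}.
\end{aligned}
\end{equation}
If \eqref{eq:claim} holds for $i$, then by the choice of $\delta$ the first
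term is also at most $\frac12C_1(ms)^{-\Delta}$, so \eqref{eq:claim} holds for
$i+1$. Finally, it holds for $i=1$, because $g_1(s)=(1-s)^m\le e^{-ms}$ and
$y^\Delta e^{-y}\le\int_y^\infty u^\Delta e^{-u}\,du\le\Gamma(\Delta+1)$ for
$y>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Each one-phase ends with a dot at the center. So if $\tau\le t$ and $M>k$, the
center has more than $k$ dots in $[0,t]$. By Markov's inequality and
Lemma~\ref{lem:Mlower}, for all real $t,k>0$,
\[
\Prob(\tau\le t)\le t/k+C_1km^{-\Delta}.
\]
Taking $t=n^\Delta/K$ and $k=n^\Delta/\sqrt K$, and using $n\le2m$, we get
\[
\Prob(\tau\le n^\Delta/K)\le(1+2^\Delta C_1)K^{-1/2}.
\]

For the upper bound, let a \emph{round} consist of a one-phase and the period
after it during which the center is healthy and some leaf is in state $1A$.
Throughout that period the center is reinfected at rate at least $\lam$. Given
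the past, a round therefore has mean length at most $1+1/\lam$. After the last
round there are no new infections, and each remaining infected leaf recovers
in mean time $1$. By Lemma~\ref{lem:Mupper}, and since $\Delta>1$,
\[
\E\tau\le(1+1/\lam)\sum_{i\ge1}\Prob(M\ge i)+m\le C_2n^\Delta
\]
for some $C_2=C_2(\lam,\al)$. Hence
$\Prob(\tau>Kn^\Delta)\le C_2/K\le C_2K^{-1/2}$.
\end{proof}

\begin{thebibliography}{MSTV26}

\bibitem[CSW22]{CSW}
S.~Chatterjee, D.~Sivakoff and M.~Wascher.
The effect of avoiding known infected neighbors on the persistence of a
recurring infection process.
\emph{Electron. J. Probab.} 27 (2022), 1--40.
Our comparisons refer to the version at arXiv:1811.00627.

\bibitem[DL88]{DL}
R.~Durrett and X.-F.~Liu.
The contact process on a finite set.
\emph{Ann. Probab.} 16 (1988), 1158--1173.

\bibitem[Dur84]{Dur}
R.~Durrett.
Oriented percolation in two dimensions.
\emph{Ann. Probab.} 12 (1984), 999--1040.

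\bibitem[HW26]{HW}
A.~Heeszel and M.~Wascher.
Epidemics with avoidance and isolation on $\Z^d$.
arXiv:2609.03359.

\bibitem[Lig99]{Lig}
T.~M.~Liggett.
\emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}.
Springer, 1999.

\bibitem[LNY24]{LNY}
P.~Lam, O.~Nguyen and I.~Yang.
Optimal bound for survival time of the SIRS process on star graphs.
arXiv:2412.21138.

\bibitem[MSTV26]{MSTV}
T.~Mountford, R.~Santos, C.~Terra and M.~E.~Vares.
The contact process with temporary immunity on $\Z$.
arXiv:2611.19114.

\bibitem[Neu92]{Neu}
C.~Neuhauser.
Ergodic theorems for the multitype contact process.
\emph{Probab. Theory Related Fields} 91 (1992), 467--506.

\end{thebibliography}

\end{document}
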